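\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\F}{\mathcal F}
\newcommand{\ev}{\mathsf F}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\df}{\mathsf{def}}

\begin{document}

\title[Bricks and strict wildness in type $C^{(1)}_\ell$]{Bricks and strict wildness for finite quiver Hecke algebras of type $C^{(1)}_\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which level one cyclotomic quiver Hecke algebras of type $C^{(1)}_\ell$ have finitely many bricks, for every fundamental weight and in every characteristic. All the others are strictly wild, with an explicit list of possible exceptions for $\ell=3$.
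\end{abstract}

\maketitle

\section*{Introduction}

Ariki and Park \cite{AP} decided when the finite quiver Hecke algebra $R^{\Lambda_0}(\beta)$ of type $C^{(1)}_\ell$ is of finite, tame or wild type. Their theorem was extended to all fundamental weights $\Lambda_k$ by Chung and Hudak \cite{CH}, and to higher levels by Ariki, Hudak, Song and Wang \cite{AHSW}. Almost all of these algebras are wild. The purpose of this paper is to sharpen that conclusion.

A \emph{brick} is a module whose endomorphisms are scalars. An algebra is \emph{brick-finite}, or equivalently $\tau$-tilting finite \cite{DIJ}, if it has finitely many bricks. It is \emph{strictly wild} if the finite-dimensional modules over the free algebra on two generators embed in its module category by a full and exact functor. A wild algebra may have either property. For Hecke algebras of types $A$ and $B$ these properties were studied in \cite{ALS,Sp,ALSW}, which are the closest predecessors of this paper.

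The main result (Theorem \ref{main}) classifies the brick-finite algebras $R^{\Lambda_k}(\beta)$ of type $C^{(1)}_\ell$ over any algebraically closed field. For $\ell\ne3$ it shows that all the others are strictly wild. For instance, for $\Lambda_0$ and $\ell\ne3$, every algebra shown to be wild in \cite{AP} is strictly wild, except for the Weyl conjugates of $R^{\Lambda_0}(\delta)$ and $R^{\Lambda_0}(2\delta-\varpi_4)$, which are brick-finite. For $\ell=3$ the answer is not constant on Weyl group orbits (Corollary \ref{example}), so there is no criterion of the form found in \cite{AP}. It is given by explicit inequalities instead. One point is left open: for $\ell=3$ there are a few explicit cases in which we prove that there are infinitely many bricks, but do not decide strict wildness. Higher levels are not treated.

We now describe the method. The \emph{depth} of a weight is the number of times $\delta$ can be added to it. In depth at least two, we deform the algebra to a Hecke algebra of type $A$ in characteristic zero, following the ideas of \cite{We,EM}. There we find wild subquivers of the kind used in \cite{ALS,Sp}. Strict wildness does not pass to degenerations in general, but we show that it does when the relevant simple modules keep independent characters (Proposition \ref{special}).

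In depth at most one we construct the projective modules (Propositions \ref{depth0} and \ref{depth1}). They are described by cup diagrams, as for the arc algebras of \cite{BS}, together with intervals on a line. This gives the remaining strictly wild cases. In the other cases we factor out central elements, as in \cite{EJR}, and bound the dimension of a brick by a positive definite form.

\section{Quantum affine algebras}

We use the Cartan datum of \cite{AP}. Thus $\ell\ge2$, the simple roots are $\alpha_0,\dots,\alpha_\ell$, and $(\mathsf d_0,\dots,\mathsf d_\ell)=(2,1,\dots,1,2)$. We write $[n]=(q^n-q^{-n})/(q-q^{-1})$.

Fix $0\le k\le\ell$. The node $(r,c)$ of a partition has \emph{content} $k+c-r$, and its \emph{residue} is the distance from the content to $2\ell\Z$. On the Fock space $\F$ we have $f_i\lambda=\sum_bq^{\mathsf d_iN_b}(\lambda\cup b)$. Here $b$ runs over the addable $i$-nodes, and $N_b$ is the number of addable minus the number of removable $i$-nodes above $b$. (We have inverted the $q$ of \cite{AP}.) The empty partition generates $V\simeq V(\Lambda_k)$, and $V$ has the same weights as $\F$ \cite{AP,APS}.

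We represent $\lambda$ by beads at the positions $(\lambda_r-r+k+\frac12)/\ell$, $r\ge1$. A \emph{runner} is a class of positions modulo $2$. For $1\le a\le\ell$, the \emph{$a$th pair} consists of the runner of $(a-\frac12)/\ell$ and the \emph{opposite} runner of $-(a-\frac12)/\ell$. The charge of a runner is its number of beads at positive positions minus its number of gaps at negative positions. Let $n_a$ be the difference and $s_a$ the sum of the charges of the $a$th pair. Then $\sum s_a=k$, and the weight $\mu$ of $\lambda$ satisfies
\[
\langle h_0,\mu\rangle=1-n_1,\qquad \langle h_i,\mu\rangle=n_i-n_{i+1}\ \ (0<i<\ell),\qquad \langle h_\ell,\mu\rangle=n_\ell .
\]
Let $w_a$ be the size of the part of the $2\ell$-quotient on the $a$th pair, and put $\mathcal E_a=s_a^2/4+w_a$. Summing the bead positions shows that $|\lambda|-2\ell\sum\mathcal E_a$ depends only on $(n_a)$.

We attach the following data to a weight $\mu$ of $V$.
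\begin{itemize}
\item The $a$th pair is \emph{odd} or \emph{even} according to the parity of $n_a$. We let $j$ be the number of odd pairs and put $m=|j-k|/2$.
\item The \emph{depth} $w$ is the largest integer such that $\mu+w\delta$ is a weight.
\item The \emph{coordinates} are $x_a=|n_a-1+(a-\frac12)/\ell|$.
\end{itemize}
The weight $\mu$ is conjugate to $\Lambda_j$ modulo $\delta$, and $(j,w)$ determines its Weyl group orbit. In a $2\ell$-core, the highest beads of the $a$th pair are at
\begin{equation}\label{tops}
s_a-1\pm x_a .
\end{equation}

The diagram automorphism replaces $(k,j)$ by $(\ell-k,\ell-j)$. We therefore assume that $\mu$ is \emph{normalized}, meaning that $j>k$, or $j=k\le\ell/2$. The partitions of weight $\mu+w\delta$ are then the cores with the given $n_a$ and with all $s_a\in\{0,\pm1\}$.

For $\mu=\Lambda_k-\beta$ put $\df(\mu)=(\Lambda_k|\beta)-\frac12(\beta|\beta)$. Evaluating at the dominant conjugate gives $\df(\mu)=m+2w$.

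\begin{lemma}\label{walls}
Let $w\le1$ and $r=\langle h_i,\mu\rangle>0$. Then $\mu+\alpha_i$ is a weight exactly when $w=1$, $0<i<\ell$, and either $r=1$, or else $r=2$, $n_i$ is odd and $j>k$. In these cases $\mu+\alpha_i$ has depth $0$, and $\mu+2\alpha_i$ is not a weight.
\end{lemma}

\begin{proof}
We have $\df(\mu+\alpha_i)=m+2w-\mathsf d_i(r+1)$. Adding $\alpha_i$ changes $m$ by $\pm1$ if $0<i<\ell$ and $r$ is even, and does not change it otherwise. Now use $\df=m+2w$ for $\mu+\alpha_i$.
\end{proof}

\section{Quiver Hecke algebras}

Let $\bF$ be an algebraically closed field, and let $R(\mu)=R^{\Lambda_k}(\Lambda_k-\mu)$ be the cyclotomic quiver Hecke algebra over $\bF$, defined as in \cite{AP}. We refer to its polynomial generators as \emph{dots}.

By \cite{KK}, a graded projective module $P$ has a class $\sum P_\lambda\lambda\in V$, and the functors $E_i,F_i$ induce $e_i,f_i$. We take projective modules to be self-dual for the duality $*$ given by the anti-involution fixing the generators. The dimension formula of \cite{AP,APS} reads
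\begin{equation}\label{form}
(P,Q):=q^{-\df(\mu)}\dim_q\Hom(P,Q)=q^{-\df(\mu)}\sum_\lambda P_\lambda Q_\lambda ,
\end{equation}
and $e_i$, $f_i$ are adjoint for this form.

We deform $R(\mu)$ with two parameters $t_0,t_1$ of degree $2$, by taking
\[
\mathcal Q_{0,1}=u-v(v-t_0),\qquad \mathcal Q_{i,i+1}=u-v,\qquad \mathcal Q_{\ell-1,\ell}=u(u-t_1)-v ,
\]
where $0<i<\ell-1$. The result is free of finite rank over $\Z[t_0,t_1]$ by \cite{KK}. Put $h=t_0-t_1$, $\xi_{2n}=nh$ and $\xi_{2n-1}=t_0-nh$. The next lemma is a version of Webster's unfurling \cite{We}.

\begin{lemma}\label{unfurl}
Specialize $t_0,t_1$ to a field $K$ in which $\xi_n\ne\xi_{n'}$ whenever $n-n'$ is odd. Let $e\le\infty$ be $2\ell$ times the additive order of $h$. Then the deformed algebra on $N$ strands is isomorphic to the level one algebra of type $A^{(1)}_{e-1}$ on $N$ strands. The idempotent $e(\nu)$ goes to the sum of the idempotents of all content sequences with residue sequence $\nu$.
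\end{lemma}

\begin{proof}
On a strand of content strictly between $n\ell$ and $(n+1)\ell$, write the dot as $\xi_n+(-1)^ny$. On a strand of content $n\ell$, write it as $-(\xi_n+(-1)^ny)(\xi_{n-1}-(-1)^ny)$. By hypothesis $y$ is a local coordinate, and the residue and the eigenvalue of the dot together determine the content modulo $e$.

After completion, both affine algebras act faithfully on the same sum of power series rings in the $y$'s. For distinct residues, $\mathcal Q$ is a unit times $y-y'$ if the contents are adjacent, and a unit otherwise. For equal residues, the difference of the dots is a unit times $y-y'$ if the contents are equal, and a unit otherwise. Hence the two sets of generators generate the same algebra of operators. The cyclotomic relations correspond, so we obtain a surjection onto the algebra of type $A$. Both algebras have dimension $N!$.
\end{proof}

Suppose that $w\le1$. Let $S=\bF[t_0,t_1]$ and let $K$ be its fraction field. All partitions of weight $\mu$ are then $e$-cores. So $R_K(\mu)$ is split semisimple, with simple modules indexed by these partitions.

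A projective module $P$ lifts to $S$, and its generic multiplicities are the $P_\lambda(1)$. If these are at most $1$, we call $P$ \emph{multiplicity-free} and speak of the partitions \emph{of} $P$. A homomorphism $\phi$ between two such lifts is determined by its components at the common partitions, and $\phi^*$ vanishes at the same partitions as $\phi$. In particular $\End_S(P)$ is a ring of functions on the partitions of $P$.

We shall use the functions
\begin{equation}\label{zeta}
\zeta_a=h\,\mathcal E_a-t_0s_a/2\qquad(1\le a\le\ell),
\end{equation}
which are defined up to additive constants in any characteristic. They are given by central elements of degree $2$. To see this, give a bead in $(n,n+1)$ the value $\xi_n$. Then $\zeta_a$ is the total value on the first runner of the $a$th pair minus that on the second. Adding a node of residue $0<i<\ell$ transfers the eigenvalue of its dot from $\zeta_i$ to $\zeta_{i+1}$, and other nodes add constants. Finally, the sum of all dots of residue $i$ is central.

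We next give two criteria for strict wildness. Call a quiver \emph{bipartite} if every vertex is a source or a sink. We use the standard fact that an algebra is strictly wild if the $\Ext^1$-quiver of some set of pairwise $\Hom$-orthogonal bricks contains a wild bipartite quiver \cite{Ri}.

\begin{lemma}\label{corner}
If $e$ is an idempotent of $A$ and $eAe$ is strictly wild or has infinitely many bricks, then the same holds for $A$.
\end{lemma}

\begin{proof}
The functor $Ae\otimes_{eAe}-$ is fully faithful, which settles the second case. In the first case, let $H$ be the path algebra of the $3$-Kronecker quiver. We get a fully faithful right exact functor from $H$-modules to $A$-modules, and we write it as $D\Hom_H(-,N)$.

Choose orthogonal regular bricks $X,Y$ with $\dim\Ext^1(X,Y)\ge3$. For regular modules we have $\Hom(N',\tau^{-n}X)=0$ when $n\gg0$ \cite{Ke}. So, after translating $X$ and $Y$, we may assume that $\Ext^1(X\oplus Y,N')=0$ for the regular part $N'$ of $N$. Regular modules have no maps to preprojective modules and no $\Ext^1$ to preinjective ones. Hence the functor is exact on the extension closure of $X$ and $Y$.
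\end{proof}

\begin{prop}\label{special}
Let $\mathcal O$ be a complete discrete valuation ring with residue field $\bF$, and let $K$ be an algebraic closure of its fraction field. Let $A$ be an $\mathcal O$-algebra, free of finite rank, with orthogonal idempotents $e_\nu$ summing to $1$. Suppose that $L_1,\dots,L_p$ are simple $A_K$-modules such that
\begin{enumerate}
\item their $\Ext^1$-quiver contains a connected wild bipartite quiver $Q$;
\item the vectors $(\dim e_\nu L_i)_\nu$ are linearly independent.
\end{enumerate}
Then $A_\bF$ is strictly wild.
\end{prop}

\begin{proof}
The algebra $KQ$ is a quotient of the basic algebra of $A_K$. Choose $d$ in the fundamental region of $Q$ with $\langle d,d\rangle<0$, and put $\theta=\langle d,-\rangle-\langle-,d\rangle$. The moduli space of $\theta$-semistable representations of dimension $nd$ is irreducible of dimension $1-n^2\langle d,d\rangle>n^2$ \cite{Sc,Ki}.

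By (2), a positive multiple of $\theta$ is an integral combination of the functions $\dim e_\nu(-)$. So $\theta$ defines projective moduli schemes of semistable $A$-modules over $\mathcal O$ \cite{Ki,Se}. Their geometric points are the direct sums of stable modules. Extend $\mathcal O$ finitely if necessary, and let $Z_n$ be the special fibre of the closure of the moduli space above. Then $Z_n$ is nonempty, and all its components have dimension greater than $n^2$. Moreover $Z_n\oplus Z_{n'}\subset Z_{n+n'}$, as one sees by taking direct sums of lattices with semistable reduction.

Suppose that $A_\bF$ is not strictly wild. Then, in the $\Ext^1$-quiver of the stable modules with loops removed, at most four arrows start and at most four end at each vertex. Also $\dim\Ext^1(T,T)\le(\dim A_\bF)(\dim T)^2$ for every $T$. Hence there is a constant $C$ such that the moduli space $\mathcal M$ of $A_\bF$ satisfies, at $X=\bigoplus T^{a_T}$,
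\begin{equation}\label{local}
\dim_X\mathcal M\le\dim\Ext^1(X,X)\le C\sum_T(a_T\dim T)^2 .
\end{equation}
For the first inequality, note that a component of $\mathcal M$ through $X$ is the image of a component of the semistable module variety containing $X$. That component has dimension at most $\dim\Ext^1(X,X)$ plus the dimension of the orbit of $X$, and its general orbits are no smaller than that orbit.

Put $p(X)=(a_T\dim T/\dim X)_T$, a vector in a Hilbert space. The closure of $\{p(X):X\in\bigcup Z_n\}$ is convex. Let $\epsilon>0$. By approximating its point of least norm, we find $n$ and $X\in Z_n$ such that
\[
\langle p(X),\,p(X)-p(X')\rangle\le\epsilon\qquad\text{for all }X'\in Z_n .
\]
Let $Z$ be a component of $Z_n$ through $X$. For each stable summand $T$ of $X$, let $a'_T$ be its multiplicity at a general point of $Z$. Having a given summand is a closed condition, by projectivity. So $a'_T\le a_T$, and $Z=\bigoplus T^{a'_T}\oplus Z'$, where $Z'$ is irreducible of the same dimension and contains $\bigoplus T^{a_T-a'_T}$. By \eqref{local},
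\[
n^2<\dim Z\le C\sum_Ta_T(a_T-a'_T)(\dim T)^2\le C\epsilon(\dim X)^2 .
\]
Since $\dim X$ is a fixed multiple of $n$, this is false for small $\epsilon$.
\end{proof}

\section{Representations in depth at least two}

Let $w\ge2$. Choose $\mathcal O$ of characteristic zero, and take $t_0=t_1\ne0$ in its maximal ideal. By Lemma \ref{unfurl} and \cite{BK1}, the generic fibre is a sum of blocks of the Hecke algebra of a symmetric group at a primitive $2\ell$th root of unity. For a Specht module $S^\lambda$, the dimension of $e(\nu)S^\lambda$ is the coefficient of $\lambda$ in $\cdots f_{\nu_2}f_{\nu_1}\emptyset$ at $q=1$. If a graded decomposition number $d_{\lambda\rho}(q)$ equals $q$, and both partitions are $2\ell$-regular, then $D^\lambda$ and $D^\rho$ extend each other in both directions \cite{BK2,ALS}.

Fix a core $\kappa$ of weight $\mu+w\delta$. In this section we number the $2\ell$ runners so that their highest beads satisfy $b_1>b_2>\cdots$. We write partitions with core $\kappa$ by their quotients. For $r=2,3$ put
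\begin{gather*}
A_1=(w)_1,\qquad B_1=(w-1,1)_1,\qquad B_r=(w-1)_1(1)_r,\qquad C=(w-2)_1(1^2)_2,\\
A_r=(w)_r\ \text{ if }b_1-b_r<4,\qquad A_r=(w-2)_1(2)_r\ \text{ if }b_1-b_r>4 .
\end{gather*}
These partitions are $2\ell$-regular. Each arises from the one with the same name for $w=2$ by lengthening the first row. We define a wild bipartite graph as follows.
\begin{enumerate}
\item[(I)] If $b_1-b_3<2$: the cycle $A_1A_2B_2B_3$ and the edge $B_3A_3$.
\item[(II)] If $b_1-b_2<2<b_1-b_3$: the cycle $A_1A_2B_2B_1$ and the edge $B_1B_3$.
\item[(III)] If $b_1-b_2>2>b_2-b_3$: the edges from $B_2$ to $A_1,B_1,A_2,B_3$, and $B_3A_3$.
\item[(IV)] If $b_1-b_2>2$ and $b_2-b_3>2$: the edges from $B_2$ to $A_1,B_1,A_2,B_3,C$.
\end{enumerate}

\begin{lemma}\label{edges}
If $\lambda\lhd\rho$ are joined by an edge, then $d_{\lambda\rho}(q)=q$.
\end{lemma}

\begin{proof}
A \emph{move} lowers one bead by $t$ steps on its runner, and raises a bead of another runner by $t$ steps, to a position above the starting point of the first bead. Its sign is the parity of the number of beads jumped over on these two runners. Put $g_\lambda(q)=d_{\lambda\rho}(-q)$. The Jantzen--Schaper formula in the form of \cite{RH}, combined with the parity theorem of \cite{Ta}, says that $g_\lambda$ is even or odd and that
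\begin{equation}\label{JS}
g_\lambda'(1)=-\sum_{\text{moves }\lambda\to\nu}\pm\,g_\nu(1).
\end{equation}
If the right side is $0$, $-1$ or $2$, and $\lambda\neq\rho$, then $d_{\lambda\rho}$ is $0$, $q$ or $q^2$ respectively.

Consider the edges between two $B$'s, the edge $A_1A_2$, and the edges $A_rB_r$ with $b_1-b_r<4$. In each case the ends are related by one move, and no partition of the block lies between them. Indeed, in the first case they have the same first row and the remainders are consecutive in a block of weight one. In the other cases they differ only in the two highest beads, and by less than a step. So \eqref{JS} gives $q$.

Let $\rho=A_1$. In (I) and (II) we have $g_{A_2}=-q$. The moves from $B_2$, and in (I) those from $A_3$, lead to $A_1$ and $A_2$, so $g$ vanishes there. In (I) the moves from $B_3$ lead to $A_1,B_2,A_3$. In (II) those from $B_1$ lead to $B_2$ and, with sign $-$, to $A_2$. In (III) and (IV), $B_1$ has no move, and the moves from $B_2$ lead to $A_1$ and $B_1$. In each case \eqref{JS} gives $-1$ for the required edge.

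Let $\rho=B_r$. A partition in which no bead of $\kappa$ at a position $\le b_r$ has moved is not dominated by $\rho$, so we may ignore it. Suppose that $b_1-b_r>4$ or $w=2$. The remaining moves from $A_r$, and from $C$ when $r=2$, lead to $B_r$ and, if $w>2$, to $(w-2,1)_1(1)_r$. The latter has no remaining move. So again we get $q$.

It remains to treat $\rho=B_2$ and $\lambda=C$ in (IV), with $b_1-b_2<4$ and $w>2$. We compute as follows.
\[
\begin{array}{l|l|r}
\text{partition}&\text{signed moves}&g(1)\\\hline
\nu_1=(w)_2&B_2&-1\\
\nu_2=(w-2)_1(2)_2&B_2+\nu_1&0\\
\nu_3=(w-2,1)_1(1)_2&\nu_2-\nu_1&-1\\
\nu_4=(w-2,1^2)_1&\nu_3-\nu_2+\nu_1&1
\end{array}
\]
The signed moves from $C$ are $B_2+\nu_3+\nu_4$, so $g_C'(1)=-1$.
\end{proof}

\begin{lemma}\label{indep}
The vectors $(\dim e(\nu)D^\lambda)_\nu$, for $\lambda$ a vertex of the graph, are linearly independent.
\end{lemma}

\begin{proof}
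Put $q=1$. The boson--fermion correspondence identifies a partition with core $\kappa$, up to sign, with a product of Schur functions in alphabets $X_1,\dots,X_{2\ell}$. Let $T$ be the projection of $V$ to the span of these partitions. Write $r^*$ for the runner opposite to $r$, and $s(r)$ for the number $s_a$ of its pair. The Cartan loop algebra shows that $T$ contains $1$ and is stable under multiplication by $p_n(X_r)-p_n(X_{r^*})$.

Let $r,r'$ lie in different pairs, and form the core $\kappa'$ by transferring a bead of $\kappa$ from $r$ to $r'$. If $s(r)>s(r')$, or $s(r)=s(r')=0$, then $\kappa'$ has a weight of depth $0$. Take a vector of $V$ involving $\kappa'$, and apply a root vector which moves beads from $r'$ to $r$ and from $r^*$ to $r'^*$. The vertex operator formula gives, for some scalar $\gamma$,
\begin{equation}\label{vertex}
h_n(X_r-X_{r'})+\gamma\,h_n(X_{r'^*}-X_{r^*})\in T .
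\end{equation}
If $s(r)>s(r')$ then $\gamma=0$, because the core which would give the second term is larger than $\kappa'$.

Let $w=2$, and let $U$ be the vertex set. We claim that the coefficients at $U$ of an element of $T$ can be prescribed arbitrarily. We may set $X_r=0$ for $r>3$. If no two of the runners $1,2,3$ are opposite, the claim is clear.

Suppose that $2^*=3$. The elements $p_1(X_1)^2$ and $p_2(X_1)$ account for $A_1$ and $B_1$. The elements $p_1(X_2-X_3)^2$ and $p_2(X_2-X_3)$ account for $A_2$ and for $A_3$ or $C$. We also have $p_1(X_1)p_1(X_2-X_3)$. So we need one more element, in which the coefficients of $p_1(X_1)p_1(X_2)$ and $p_1(X_1)p_1(X_3)$ do not sum to zero. If the $s_a$ are not all equal, \eqref{vertex} gives $p_1(X_2)$, and we multiply it by $p_1(X_1)$. Otherwise they are all $0$, since $\mu$ is normalized, and we use \eqref{vertex} with $(r,r',n)=(1,2,2)$.

Suppose that $1^*=r$, where $\{r,r'\}=\{2,3\}$. Then \eqref{tops} shows that $s(1)>s(r')$, and that $b_2-b_3<2$ if $r=2$. Thus $(1^2)_r\notin U$. By \eqref{vertex}, $T$ contains all elements of degree one, and hence all elements of degree two involving $X_{r'}$. Modulo these it contains
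\[
p_1(X_1)p_1(X_1-X_r),\quad p_1(X_r)p_1(X_1-X_r),\quad p_2(X_1-X_r),\quad h_2(X_1).
\]
These span the subspace where the coefficients of $(1^2)_1$, $(1)_1(1)_r$ and $(1^2)_r$ sum to zero. The claim follows.

A partition with $w=2$ is obtained from $\kappa$ by two steps, starting at positions $p>p'$, and dominance is the product order on the pairs $(p,p')$. It follows that $U$ is closed upwards in its block. For $\lambda\in U$, choose $v_\lambda\in T$ involving $\lambda$ and no other element of $U$.

Now let $w$ be arbitrary, and write $\lambda^+$ for $\lambda$ with $2\ell(w-2)$ nodes added to the first row. Let $r$ be the runner of the highest bead of $\lambda$, and put $v_\lambda^+=p_1(X_r-X_{r^*})^{w-2}v_\lambda$. A term $\nu$ of $v_\lambda$ contributes only partitions dominated by $\nu^+$. Hence, for $\rho\in U$, a term of $v^+_\lambda$ which dominates $\rho^+$ comes from $\nu=\lambda$, and it can exist only if $\lambda\unrhd\rho$. For $\rho=\lambda$ the only such term is $\lambda^+$, and it does occur. The class $[D^{\rho^+}]$ is $[S^{\rho^+}]$ plus a combination of more dominant Specht classes. So the functionals $v_\lambda^+$ have an invertible triangular matrix on the $D^{\rho^+}$.
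\end{proof}

Lemmas \ref{edges} and \ref{indep} and Proposition \ref{special} give the following.

\begin{thm}\label{deep}
If $w\ge2$, then $R(\mu)$ is strictly wild.
\end{thm}

\section{Projective modules in depth at most one}

A \emph{site} is a positive position $p$. It is \emph{double} (written $2$) if there is a bead at $p$ and none at $-p$, and \emph{empty} ($0$) in the reverse case. Otherwise it is \emph{single} ($1$), with sign $+$ if both beads are present and $-$ if neither is. The signs sum to $k$. Forgetting the signs gives the \emph{shape} of the partition.

Adding a node of content $0$ changes the first site from $0$ to $2$. Adding any other node changes two adjacent sites by one of
\begin{equation}\label{localmoves}
10\to01,\qquad 21\to12,\qquad 20\xrightarrow{\ \cup\ }11,\qquad 11\xrightarrow{\ \cap\ }02 .
\end{equation}
The first two keep the sign. For residues $0<i<\ell$, and apart from the powers of $q$ due to other sites, the last two are given by
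\[
\cup=(-+)+q(+-),\qquad \cap(-+)=q^{-1},\quad \cap(+-)=1,\quad\cap(++)=\cap(--)=0 .
\]

A \emph{cup diagram} is a crossingless arrangement of cups and $k$ rays. We identify it with the vector having $\cup$ on each cup and $+$ on each ray. Let $N(c,c')$ be the standard scalar product, divided by $q$ to the number of cups. Glue $c$ to the mirror image of $c'$. Then $N(c,c')$ is $0$ if two rays of one diagram become joined, and is $[2]$ to the number of circles otherwise. The maps $\cup$ and $\cap$ are adjoint for $N$. We call $c$ and $c'$ \emph{adjacent} if $N(c,c')=N(c,c)/[2]$.

Suppose that $r=\langle h_i,\mu\rangle>0$ and that $\mu+\alpha_i$ is not a weight. Then $F_i^{(r)}$ is an equivalence \cite{CR}, and it adds all addable $i$-nodes to each partition. It exchanges two single sites only if all signs are $+$, so it preserves sign sequences. We call this a \emph{Scopes step}.

\begin{prop}\label{depth0}
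If $w=0$, there is one shape of weight $\mu$, and its single sites are the coordinates of the odd pairs. The classes of the indecomposable projective modules are the cup diagrams on these $j$ sites, and the form \eqref{form} is $N$.
\end{prop}

\begin{proof}
The first assertion follows from \eqref{tops}. By Lemma \ref{walls} we may assume that $\mu$ is dominant, so that the singles are the first $j$ sites. If $m=0$ there is nothing to prove. Otherwise $\mu+\alpha_i$ is a weight exactly for $0<i<j$, it has depth $0$, and $f_i$ inserts a cup at the sites $i,i+1$. By induction the cup diagrams are classes of projective modules, and they span $V_\mu$. These modules are indecomposable by \eqref{form}.
\end{proof}

For the rest of this section let $w=1$. In the notation for events, the coordinates of the odd pairs are numbered $x_1<\dots<x_j$. For $y\ge0$, consider the $j+2$ points
\[
x_1,\ \dots,\ x_j,\quad |y-1|,\quad y+1,
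\]
which we number in increasing order and call \emph{strands}. The \emph{events} are the following values of $y$.
\begin{itemize}
\item The coordinates of the even pairs. We call these \emph{$\ev$-events}.
\item The \emph{crossings} $x_a+1$ and $|x_a-1|$, and the \emph{tip} $0$. At each of these, two strands $i,i+1$ coincide, and we call $i$ the \emph{index}.
\end{itemize}
The events are distinct. The event $u_a=x_a+1$ has index $a$. The events $|x_a-1|$ and $0$ have each of the indices $1,\dots,j+1$ once, and we call them $l_1,\dots,l_{j+1}$ accordingly. The sequence $(l_i)$ decreases to $0$ and then increases, and $l_i<u_a$ for $i\le a+1$.

A partition of weight $\mu$ has either one bead raised by one step, or one even pair with $s_a=\pm2$. By \eqref{tops}, the shapes of weight $\mu$ therefore correspond to the positive events. The singles of a shape are the strands, with the two coinciding strands deleted in the case of a crossing.

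Let $c$ be a cup diagram on the strands. It is \emph{cut} at every $\ev$-event, and at an event of index $i$ if it has the cup $(i,i+1)$. An \emph{interval} of $c$ is a closed interval $I$ between two consecutive cuts. At $q=1$ we define
\[
G(c,I)=\sum_{\text{events }0<y\in I}g_y ,
\]
where $g_y$ lies in the shape of $y$. It is $c$ if $y$ is an $\ev$-event. If $y$ is a crossing of index $i$, it is $c$ with the cup $(i,i+1)$ erased when $y$ is an end of $I$, and $\cap_yc$ when $y$ is interior. Here $\cap_y$ caps the strands $i,i+1$. All coefficients of $G(c,I)$ are $0$ or $1$.

\begin{prop}\label{depth1}
The $G(c,I)$ are the classes at $q=1$ of distinct indecomposable projective modules. Put $J=I\cap I'$ and $N=N(c,c')$. The pairing $(G(c,I),G(c',I'))$ is $0$ if $J$ is empty, $N$ if $J$ is an $\ev$-event, and $N/[2]$ if $J$ is a crossing. If $J=[y_0,y_1]$ with $y_0<y_1$, it is
\begin{equation}\label{pairing}
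[2]N+\sum_{y_0<y<y_1}N(\cap_yc,\cap_yc')-(\eta(y_0)+\eta(y_1))\frac N{[2]} .
\end{equation}
Here $\eta(0)=2$, $\eta(y)=1$ at a crossing which cuts both diagrams, and $\eta(y)=0$ otherwise.
\end{prop}

The next lemma is the reason why this holds in every characteristic.

\begin{lemma}\label{split}
Let $\mu+\alpha_i$ be a weight, where $r=\langle h_i,\mu\rangle>0$. Let $G$ be a multiplicity-free projective module with $E_iG=M\cdot P$, where $P$ is indecomposable and $\deg M\le r$. If $M=[2]$, then $F_i^{(r+1)}P$ is a summand of $F_i^{(r)}G$. If $M=[3]$ or $[2]^2$, then $[2]F_i^{(r+1)}P$ is a summand.
\end{lemma}

\begin{proof}
Let $L$ be the top of $P$, so that $E_iL=0$. Let $L^+$ and $L^-$ be the tops of $F_iL$ and $F_i^{(r+1)}L$, and let $x$ be the dot acting on $F_i$. We use \cite[\S5]{CR}. The modules $F_iL$ and $E_i^{(r)}L^-$ have top and socle $L^+$, which occurs in them $r+2$ and $r+1$ times respectively. The second is a quotient of $E_i^{(r)}F_i^{(r+1)}L=[r+1]F_iL$, hence of $F_iL$. A quotient of $F_iL$ with socle $L^+$ is determined by the multiplicity of $L^+$. Thus $E_i^{(r)}L^-\simeq xF_iL$.

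The multiplicity of $F_i^{(r+1)}P$ in $F_i^{(r)}G$ is therefore $q^{-1}\dim_qxH$. Here $H=\Hom(G,F_iL)$, graded so that $\dim_qH=M$. This multiplicity is bar-invariant. So it suffices to show that $x$ does not kill the lowest degree element of $H$.

Suppose that it does. Lift this element to $\phi\in\Hom_S(G,F_iP)$, of degree at most $r$. For degree reasons $x\phi=u\phi$ with $u\in\End_S(P)$. Now $\End_S(F_iP)$ is free over $\End_S(P)$ on $1,x,\dots,x^{r+1}$. The element $\phi\phi^*$ is a polynomial of degree at most $r$ in $x$, and it is killed by $x-u$. Hence $\phi\phi^*=0$. This is impossible, because $G$ and $F_iP$ are multiplicity-free.
\end{proof}

\begin{proof}[Proof of Proposition \ref{depth1}]
The stated pairings have degree less than $m+2$, except that those on the diagonal are monic of degree $m+2$. So it suffices to construct projective modules with these classes and pairings.

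\emph{Step 1: $\mu$ is dominant.} Number the sites $1,2,\dots$, and put $L_a=1-(a-\frac12)/\ell$. The positive events are $L_\ell<\dots<L_1<u_1<\dots<u_j$, where $L_a=l_a$ for $a\le j$. In each shape the last single, which we call \emph{outer}, lies beyond site $\ell$. The other nonempty sites are singles at $1,\dots,j$, with one modification:
\begin{itemize}
\item for the $\ev$-event $L_a$ there is an extra single at $a$;
\item for $l_a$ the site $a$ is double;
\item for $u_a$ the site $a$ is empty.
\end{itemize}
The operators $f_\ell,\dots,f_1,f_0,f_1,\dots,f_{j-1}$ carry the outer single from site $\ell$ through its places for the successive events.

Let $I=[y_0,y_1]$. Take $g_{y_1}$ and put its outer single back in its place for $y_0$. If $y_0$ is a crossing and the cup which cuts $c$ there is still present, replace the ends of that cup by $20$. If $y_0=0$, instead replace the last two singles by a double site $\ell$. The result is a cup diagram of depth $0$, hence the class of a projective module. Apply to it the operators leading from $y_0$ to $y_1$, taking the divided square of the first one if a cup was replaced by $20$.

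By \eqref{localmoves}, there is one route for each event $y\in I$ at which the outer single can finish, and it produces $g_y$. Indeed, once the outer single stops, the next operator moves a single or applies $\cap$. The following ones carry the resulting empty or double site along, and the last one recreates the cup erased at $y_1$. For $I=[l_a,u_a]$ the empty site becomes double under $f_0$; on its way back, the step at which it meets a double site is taken by the outer single.

Counting addable and removable nodes along these routes gives the power of $q$ multiplying $g_y$. It depends on the sign of the outer single:
\[
\begin{array}{c|ccc}
&y=y_0&y_0<y<y_1&y=y_1\\\hline
+&q^{\epsilon}&q&1\\
-&1&q&q^{\epsilon}
\end{array}
\]
Here $\epsilon=1$ at an $\ev$-event and $\epsilon=2$ at a crossing.

Now apply \eqref{form}, and split $N=N_++N_-$ by the outer sign. If $J$ is a point, we get the stated values. Otherwise an interior event of $J$ contributes $N(\cap_yc,\cap_yc')$. The lower end contributes $qN_++q^{-1}N_-$, and the upper end contributes $q^{-1}N_++qN_-$. Where $\eta=1$, each $q^{\pm1}$ is replaced by $q^{\pm2}/[2]=q^{\pm1}-1/[2]$. If the lower end is $0$, then $N_\pm=q^{\mp1}N/[2]$ and its contribution $2N/[2]$ is absent. This proves \eqref{pairing}.

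\emph{Step 2: Scopes steps.} We pass from $\mu$ to $\mu-r\alpha_i$, where $r=\langle h_i,\mu\rangle>0$. One or two coordinates move by $1/\ell$. The order and indices of the events stay the same, with two kinds of exception.

First, an odd coordinate may pass $1$. Then the tip and the first crossing exchange their indices, which are consecutive. Capping next to a cup erases that cup, so neither $G(c,I)$ nor \eqref{pairing} changes.

Second, two consecutive events may be interchanged. They are a crossing and an $\ev$-event if $r=1$, and two crossings on disjoint pairs of strands if $r=2$. By Lemma \ref{walls}, these include all steps which are not Scopes steps. They are treated in Step 3. The case $r=2$, $j=k$ is a Scopes step; the computations of Step 3 apply to it with $\bar c=0$ throughout.

\emph{Step 3: interchanging two events.} Let $y$ be a crossing and $y'$ the other event. Their shapes are the only ones obtained from the shape of $\mu+\alpha_i$ by adding an $i$-node. At $q=1$, \eqref{localmoves} shows that $f_i^{(r)}$ acts on the components $(g,g')$ at $y,y'$ by
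\[
(g,g')\mapsto
\begin{cases}
(\cap_yg',\ g'+\cup_yg)&(r=1),\\
(g+\cup_{y'}\cap_yg',\ g'+\cup_y\cap_{y'}g)&(r=2),
\end{cases}
\]
and preserves the other components.

The $G(c,I)$ with $I$ the segment between $y$ and $y'$ are the modules $F_iP$, for $P$ as in Proposition \ref{depth0}. Their counterparts after the interchange are the $F_i^{(r+1)}P$. Let $G=G(c,I)$ be any other one, and let $G'$ be the vector with the same diagram and the corresponding interval. Let $\bar c$ be obtained from $c$ by capping at the crossings among $y,y'$ and discarding circles. Pairing $G$ with all $F_iP$ gives $e_iG=M\bar c$. Here $M=0$ if $I$ contains neither event. Otherwise $M$ is as in the following table, in which $M'$ is the corresponding value for $G'$.
\[
\begin{array}{l|l|c|c|c}
c\text{ is cut by}&&M&M'&a\\\hline
\text{one event}&I\text{ omits the other}&1&[r+1]&0\\
\text{one event}&I\text{ contains the other}&[r+1]&1&[r]\\
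\text{both, }r=1&I\text{ ends at }y&1&[2]&0\\
\text{both, }r=1&I\text{ ends at }y'&[2]&1&1\\
\text{both, }r=2&&[2]&[2]&1\\
\text{neither}&\text{no circle is formed}&[2]&[2]&1\\
\text{neither}&\text{a circle is formed}&[2]^2&[2]^2&[2]
\end{array}
\]
The displayed action gives $f_i^{(r)}G=G'+af_i^{(r+1)}\bar c$ at $q=1$. By Lemma \ref{split}, $aF_i^{(r+1)}\bar c$ splits off $F_i^{(r)}G$. Its complement is a projective module with class $G'$.

It remains to check the pairings. In every row $M'=[r+1]M-[r+2]a$, which gives the pairings with the $F_i^{(r+1)}P$. Now $f_i^{(r)}$ is an isometry on $\Ker e_i$. So for a second vector $H=G(c',I')$, with $\bar N=N(\bar c,\bar c')$, we have
\begin{equation}\label{change}
(G',H')-(G,H)=\frac{M_G'M_H'-M_GM_H}{[r+2]}\,\bar N .
\end{equation}
If $M=M'$ for both vectors, the formula in the proposition does not change. Nor does it if $M_GM_H=0$. Otherwise, by symmetry and by reversing the interchange, we may assume that $M_G=1$. The formula then changes as follows, where ``side'' refers to the side of $y,y'$ on which an interval lies.
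\begin{itemize}
\item Let $r=1$ and $M_H=1$. On the same side, $J$ gains an interior crossing or one $\eta$ drops to $0$. On opposite sides, $J$ changes from empty to an $\ev$-event. The increase is $\bar N$.
\item Let $r=2$ and $M_H=1$. Then $J$ gains an interior crossing, or changes from empty to the segment between $y$ and $y'$. The increase is $[2]\bar N$.
\item Let $r=2$, with $c'$ cut by both events. Then one $\eta$ drops to $0$, or $J$ changes from empty to a crossing. The increase is $\bar N$.
\item Let $r=2$, with $c'$ cut by neither event. Then $J$ gains an interior crossing. The increase is $M_H\bar N/[2]$.
\item Let $M'_H=1$. Then there is no change.
\end{itemize}
In each case this agrees with \eqref{change}.
\end{proof}

\section{Representations in depth at most one}

Let $\mathcal B$ be the endomorphism algebra of the sum of the projective modules in Proposition \ref{depth0} or \ref{depth1}. It is positively graded, and its degree one part is described by a graph $\Gamma$. For $w=0$, the edges join adjacent diagrams. For $w=1$, they join two intervals of one diagram which share an $\ev$-event, and two intervals of adjacent diagrams whose interiors meet.

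Suppose that $\Gamma$ contains a bipartite Euclidean graph. Then $R(\mu)$ has infinitely many bricks. Suppose also that some further vertex pairs nontrivially with a vertex of this graph. Then the quiver of $\mathcal B$ contains a wild bipartite quiver, and $R(\mu)$ is strictly wild. Both statements use Lemma \ref{corner}.

Consecutive intervals of a diagram always pair nontrivially. Also, an $\ev$-event gives a square in $\Gamma$ whenever two adjacent diagrams are both cut before it and after it.

\begin{prop}\label{wild}
The algebra $R(\mu)$ is strictly wild in the following cases.
\begin{enumerate}
\item $w=0$, $m\ge2$ and $j\ge5$.
\item $w=1$, $m\ge1$ and $j\ge3$.
\item $w=1$, $\ell\ge4$ and $j>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Consider the diagrams on five strands with cups $(12)(34)$, $(14)(23)$, $(23)(45)$ and $(25)(34)$. They form a square, and $(12)(45)$ is adjacent to the first. Complete all five in the same way.

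(2) Use the same square. Each of its diagrams has the cup $(23)$ or $(34)$, so each has an interval containing the points just below $u_2$. These intervals form a square in $\Gamma$. The first diagram is cut at $l_1,u_1,u_3$, so it has a further interval.

(3) By (2), we may assume that $j=k$ or $(k,j)=(0,2)$. In these cases the relation of pairing nontrivially connects all the vertices. So it suffices to find a bipartite Euclidean subgraph which omits a vertex. If there are at least three $\ev$-events, the second one gives a square. This leaves $\ell=4$ and $j=2$, with two $\ev$-events $y<y'$ and at least seven vertices. Suppose that neither event gives a square.

Let $k=2$. Then $y<\max(l_1,l_2)$, $y<\max(l_2,l_3)$ and $y'>\max(u_1,l_3)$. Consider the interval $[\max(y,l_2),\min(u_2,y')]$ of the diagram $(23)$. Its interior contains $u_1$ and one of $l_1,l_3$. So it has four neighbours.

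Let $k=0$. Order $l_1,l_3,u_1$ as $a_1<a_2<a_3$, so that $l_2<a_2$ and $a_3<u_2$. Then $y<\max(a_1,l_2)$ and $y'>a_3$. The middle interval of $(14)(23)$ is joined to at least three intervals of $(12)(34)$. If one of its ends is an $\ev$-event, it has a fourth neighbour. Otherwise it is $[l_2,u_2]$, and it and $[y,a_2]$ are the branch points of a graph $\widetilde D_5$.
\end{proof}

For $w=1$ and $(k,j)=(1,1)$ or $(0,2)$ there are two diagrams. One is cut at the odd indices and the other at the even indices. We record the events in increasing order as a word, writing $1$ for an odd index, $2$ for an even index, and $\ev$ for an $\ev$-event. Without the letters $\ev$, the word is $211$ or $121$ for $k=1$, and $12112$ or $21112$ for $k=0$. For $\ell=3$ we read off the following graphs.
\begin{equation}\label{table}
\begin{array}{c|c|c}
\Gamma&k=1&k=0\\\hline
A_4\sqcup A_1&2\ev\ev11&\\
D_5&2\ev1\ev1,\ 1\ev21\ev&1\ev2112,\ 12112\ev,\ 21112\ev\\
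\widetilde D_4&2\ev11\ev,\ 1\ev2\ev1&2\ev1112,\ 1211\ev2,\ 2111\ev2
\end{array}
\end{equation}
Every other word gives five vertices and a square, and hence a strictly wild algebra.

\begin{thm}\label{finite}
The algebra $R(\mu)$ is brick-finite in the following cases.
\begin{enumerate}
\item $w=0$, and either $m\le1$ or $(k,j)=(0,4)$.
\item $w=1$, and either $j=0$ or $\ell=2$.
\item $w=1$ and $\ell=3$, with a word in the first two rows of \eqref{table}.
\end{enumerate}
\end{thm}

We assume that we are in one of these cases. For $w=1$, Freudenthal's formula gives $\dim V_\mu=\ell$ if $j=0$, and $\dim V_\mu=2\ell-1$ otherwise. This is the number of intervals. So $\mathcal B$ is the basic algebra of $R(\mu)$.

Let $\bar{\mathcal B}$ be the quotient of $\mathcal B$ by the common annihilator of all bricks. A central nilpotent element of $\bar{\mathcal B}$ is zero. If $\df(\mu)\le1$, then $\bar{\mathcal B}$ is a doubled quiver of type $A$ with radical square zero, and we are done.

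So let $d=\df(\mu)\in\{2,3\}$. We say that two indecomposable projective modules $P\ne Q$ \emph{meet} if they have a common partition. In that case
\[
\dim_q\Hom(P,Q)=
\begin{cases}
q+q^3\ \text{ or }\ q^2&(d=2),\\
q+2q^3+q^5\ \text{ or }\ q^2+q^4&(d=3),
\end{cases}
\]
according as they are joined in $\Gamma$ or not. Let $\phi_{PQ}$ be a nonzero map of lowest degree.

Let $\mathcal Z$ be the span of the $\zeta_a$. Put $W(P)=\End(P)_2/\mathcal Z$, and for an edge put $W(P,Q)=\Hom(P,Q)_3/\mathcal Z\phi_{PQ}$. Call an edge \emph{thick} in two cases: its common events are two crossings, or its only common event is an $\ev$-event $y$ at which a cup joins the strands $|y-1|$ and $y+1$.

\begin{lemma}\label{structure}
\begin{enumerate}
\item The lift of $\phi_{PQ}$ is nonzero at every common partition.
\item Elements of degree at least $4$ vanish in $\bar{\mathcal B}$.
\item $W(P,Q)$ has dimension $1$ for a thick edge and $0$ otherwise.
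\item Let $Q\ne Q'$ be neighbours of $P$. If they meet, the path through $P$ is a nonzero multiple of $\phi_{QQ'}$. If $PQ$ is thick, the $2$-cycle at $P$ through $Q'$ has nonzero image in $W(P,Q)$ exactly when $Q$ and $Q'$ meet.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The deformed algebra has a symmetrizing form of degree $-2d$ \cite{SVV}. On $\End_S(P)$ it is a combination of all the evaluations, with nonzero coefficients. It kills $\phi^*\phi$ if $\deg\phi<d$. In that case $\phi$ is nonzero at two partitions at least.

This leaves the edges for $d=3$, where $k=0$. The four common partitions then form two conjugate pairs. There is an automorphism which sends $(t_0,t_1)$ to $(-t_0,t_1-2t_0)$, subtracts $t_0$ from the dots of residues $0<i<\ell$, and adds $t_0(t_1-t_0)$ to those of residue $\ell$. It is trivial modulo $(t_0,t_1)$, and it conjugates partitions. So the support of $\phi$ is a union of conjugate pairs. A conjugate pair is separated by $\zeta_a$ for an odd pair $a$, and the form kills both $\phi^*\phi$ and $\zeta_a\phi^*\phi$. Hence the support is not a single pair.

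(2) Let $d=3$. By (1), $\zeta_a\phi_{PQ}\ne0$ in $\mathcal B$ for an odd pair $a$. Using the symmetrizing form, we see that all maps $P\to Q$ of degree $4$ or $5$ lie in $\mathcal Z\mathcal B$. For either value of $d$, the endomorphisms of degree at least $4$ are now central in $\bar{\mathcal B}$.

(3) By \eqref{zeta}, the restriction of $\mathcal Z$ to the common partitions has rank $d-2$ modulo constants for a thick edge. It has rank $d-1$ for any other edge. Now use (1).

(4) The first assertion follows from (1). If $Q$ and $Q'$ do not meet, the $2$-cycle vanishes on the partitions common to $P$ and $Q$. If they meet, it is nonzero on exactly one of these partitions ($d=2$), or on exactly one conjugate pair ($d=3$). On a thick edge, no element of $\mathcal Z$ plus a constant behaves in this way.
\end{proof}

The dimensions of the $W(P)$ quoted below are read off in the same manner: subtract the rank of the functions \eqref{zeta} modulo constants from the coefficient of $q^2$ in $\dim_q\End(P)$.

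\begin{proof}[Proof of Theorem \ref{finite}]
An algebra whose bricks have bounded dimension is brick-finite \cite{ST}. So we bound the dimension of a non-simple brick $M$. No simple module lies in both the top and the socle of $M$, and we may replace $M$ by its dual.

For a module $X$ over $\bF[z]/(z^2)$, put $r=\dim zX$ and $\kappa=\dim\Ker z$. Then $\dim\Hom_z(X,X')=rr'+\kappa\kappa'$.

\emph{Case 1: $w=0$, or $\ell=2$ and $j>0$, or the word $2\ev\ev11$.} Here $\Gamma$ becomes a line after adding the maps of degree two between vertices with no common neighbour. We have $W(P)=0$ except possibly at the second vertex of the line. There $\dim W(P)$ is the number of thick edges, and each thick edge leads to an end of the line. By Lemma \ref{structure}(4), $W(P)$ is spanned by $2$-cycles. So $\bar{\mathcal B}$ is generated by the arrows of a doubled quiver of type $A_n$. The moment map of $M$ vanishes except at the second vertex, where its square is zero.

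Let $(v_i)$ be the dimension vector of $M$. On the tangent space to the orbit of $M$, the symplectic form has rank equal to the dimension of the orbit of the moment map. This is at most $v_2^2/2$. So the orbit of $M$ has dimension at most $\sum v_iv_{i+1}+v_2^2/4$, and
\[
1=\dim\End(M)\ge\Bigl(v_1-\frac{v_2}2\Bigr)^2+\frac12\sum_{2\le i<n}(v_i-v_{i+1})^2+\frac{v_n^2}2 .
\]

\emph{Case 2: $w=1$ and $j=0$.} By Lemma \ref{walls} we may take $\mu$ dominant. The graph is a line $P_0,\dots,P_{\ell-1}$ with thick edges, and $\End(P_0)_2=0$. For $a>0$, the module $P_a$ is obtained by one functor $F_i$ from a single cup of depth $0$. The endomorphism of degree two of that cup induces an element $z$ of $\End(P_a)$. It separates the two partitions at each end of the interval, and it spans $W(P_a)$. A $2$-cycle vanishes at one end, so it is zero in $W(P_a)$. Thus any two arrows compose to zero. After rescaling, the elements $z$ commute with the arrows between $P_1,\dots,P_{\ell-1}$.

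If an arrow acts nontrivially on $M$, then its source occurs in the top and its target in the socle. So each edge is used in at most one direction. Let $v$ be the dimension of $M$ at $P_0$. Then
\[
1\ge v^2-v(r_1+\kappa_1)+\sum_a(r_a^2+\kappa_a^2)-\sum_a(r_ar_{a+1}+\kappa_a\kappa_{a+1}).
\]
The right side is the positive definite form of type $A_{2\ell-1}$.

\emph{Case 3: $\Gamma=D_5$.} We use the same letter for a vertex and for the space of $M$ at it. The arrows are
\[
b:B\to X,\qquad o:O\to X,\qquad a:X\to Y,\qquad c:C\to Y
\]
and their duals. We name the leaves so that the pairs which meet but are not joined are $BO$, $OY$ and $XC$. The leaves have $W=0$, and the other data are as follows.
\[
\begin{array}{c|c|c|c}
\text{word}&\text{thick edges}&\dim W(X)&\dim W(Y)\\\hline
2\ev1\ev1&BX&1&0\\
1\ev21\ev&BX,\ XY&1&1\\
1\ev2112&BX,\ XY,\ YC&1&2\\
12112\ev,\ 21112\ev&BX,\ OX,\ XY&2&1
\end{array}
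\]
By Lemma \ref{structure}, the $2$-cycles span $W(X)\simeq W(X,B)\oplus W(X,O)$ and $W(Y)\simeq W(Y,X)\oplus W(Y,C)$. So the arrows generate $\bar{\mathcal B}$. Put $z=oo^*$ on $X$ and $z=cc^*$ on $Y$. After rescaling, the following relations and their duals hold:
\[
b^*b=o^*o=c^*c=0,\qquad ab=0,\qquad az=za .
\]
In the first three rows we also have $bb^*=a^*a=0$. In the last row, $aa^*=0$, and $z'=bb^*$ is a nonzero multiple of $a^*a$.

Consider the last row. By duality, assume that the simple module at $X$ is not in the top of $M$. Then $b^*z=0$ and $az=0$, by Lemma \ref{structure}(2). For any linear map $\xi$ on $X$, the maps $z\xi z'$ on $X$ and $o^*\xi z'o$ on $O$ form a nilpotent endomorphism of $M$. Hence $z'=0$, or $z=0$ on $X$. In the second case, $z$ on $Y$ is a nilpotent endomorphism of $M$, so it vanishes too. After rescaling, $M$ is then a module over the preprojective algebra of type $D_5$. The estimate of Case 1, with zero moment map, bounds its dimension.

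We may therefore assume that $bb^*=a^*a=0$ in all rows. At each leaf, the arrow from the leaf is injective or the arrow to it is surjective. So the leaf is determined by a subspace, namely the image or the kernel. For $B$ this is a subspace of $X$. For $O$ and $C$ it lies between the image and the kernel of $z$. By duality, assume that the simple module at $Y$ is not in the socle, that is,
\begin{equation}\label{socle}
\Ker a^*\cap\Ker c^*=0 .
\end{equation}
Let $(r,\kappa)$ and $(r',\kappa')$ belong to $X$ and $Y$. We use that a Grassmannian of subspaces of $\bF^n$ has dimension at most $n^2/4$.

Suppose that $a=0$. Then $M$ is determined by $a^*\in\Hom_z(Y,X)$ and three subspaces. Hence
\begin{align*}
1&\ge r^2+\kappa^2+r'^2+\kappa'^2-rr'-\kappa\kappa'-\tfrac14\bigl((r+\kappa)^2+(\kappa-r)^2+(\kappa'-r')^2\bigr)\\
&\ge\tfrac14(\dim X-\dim Y)^2+\tfrac14(\dim Y)^2 .
\end{align*}

Suppose that $a\ne0$. By \eqref{socle}, $za=0$. Any nonzero vector of $aX$ generates a submodule $U$ of length two, with top at $Y$ and socle at $C$. A nonzero functional on $C$ vanishing on $c^*aX$ would give a nonzero map $M\to U$, which is impossible for a brick. So $C=c^*aX$, and therefore $c=0$. By \eqref{socle} again, $C\simeq aX$ and $Y=aX\oplus\Ker c^*$, and $a^*$ is injective on $\Ker c^*$.

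Thus $M$ is determined by $(X,z)$ and four subspaces: those for $B$ and $O$, the subspace $\Ker a\supset zX$, and the subspace $a^*Y\subset\Ker z$. If $b$ is injective, then $bB\subset\Ker a$. Writing $t=\dim\Ker a$, such flags depend on at most
\[
\max_t\bigl(t^2/4+(r+\kappa-t)(t-r)\bigr)=(r^2+r\kappa+\kappa^2)/3
\]
parameters. If $b^*$ is surjective, the same bound holds dually for the flag $a^*Y\subset\Ker b^*$. In either case
\[
1\ge r^2+\kappa^2-\frac{r^2+r\kappa+\kappa^2}3-\frac{(\kappa-r)^2}4-\frac{\kappa^2}4=\frac{5r^2+2r\kappa+2\kappa^2}{12}.
\]
So $\dim M$ is bounded in every case.
\end{proof}

\section{Representation type of $R^{\Lambda_k}(\beta)$}

We collect the results. Theorem \ref{deep} covers $w\ge2$. Proposition \ref{wild} and Theorem \ref{finite} cover $w\le1$, except when $\ell=3$, $w=1$ and $(k,j)$ is $(0,2)$ or $(1,1)$. In those two cases we translate the words in \eqref{table} into inequalities between the coordinates. Recall that the diagram automorphism reduces every weight to a normalized one.

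\begin{thm}\label{main}
Let $\ell\ge2$ and $0\le k\le\ell$, and let $\Lambda_k-\beta$ be a normalized weight of $V(\Lambda_k)$ with invariants $j$ and $w$. Over any algebraically closed field, the algebra $R^{\Lambda_k}(\beta)$ of type $C^{(1)}_\ell$ has the following properties.
\begin{enumerate}
\item It is brick-finite if $w=0$, and either $j\le k+2$ or $(k,j)=(0,4)$.
\item It is brick-finite if $w=1$, and either $j=0$ or $\ell=2$.
\item Let $w=1$, $\ell=3$ and $(k,j)=(0,2)$. Let $x<x'$ be the coordinates of the odd pairs and $y$ that of the even pair. The algebra is brick-finite if and only if
\[
y<x-1,\qquad\text{or}\qquad y<1-x',\qquad\text{or}\qquad y>x'+1 .
\]
Otherwise it is strictly wild, except possibly when $y<\min(1-x,x'-1)$ or $\max(x+1,x'-1)<y<x'+1$.
\item Let $w=1$, $\ell=3$ and $(k,j)=(1,1)$. Let $x$ be the coordinate of the odd pair and $y<y'$ those of the even pairs. The algebra is brick-finite if and only if
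\[
y<1-x\ \text{ and }\ y'<x+1,\qquad\text{or}\qquad y<x-1\ \text{ and }\ y'>x+1 .
\]
Otherwise it is strictly wild, except possibly when $y<1-x$ and $y'>x+1$, or when $y<x-1<y'<x+1$.
\item It is strictly wild in all other cases.
\end{enumerate}
In particular, if $\ell\ne3$, then $R^{\Lambda_k}(\beta)$ is either brick-finite or strictly wild.
\end{thm}

\begin{cor}\label{example}
Let $\ell=3$ and $\beta=\delta+\alpha_0+\alpha_1$. Then $R^{\Lambda_0}(\beta)$ is brick-finite and $R^{\Lambda_0}(\beta+\alpha_2)$ is strictly wild. Their weights are conjugate under the Weyl group, so the two algebras are derived equivalent.
\end{cor}

\begin{proof}
The weights have $(n_a)=(1,1,0)$ and $(1,0,1)$. So $(x,x',y)$ is $(\frac16,\frac12,\frac16)$ and $(\frac16,\frac56,\frac12)$ respectively. Apply Theorem \ref{main}(3) and \cite{CR}.
\end{proof}

\end{document}
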